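# A short proof of the existence of natural quantizations for AHS-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čap and Šilhan proved that every AHS-structure admits a natural quantization between irreducible natural bundles, outside a finite set of density weights. We give a direct proof. A symbol of type $R$ is lifted to the free module $S(\mathfrak g_1)\otimes R$ and paired with the Taylor coefficients of the naive, non-invariant formula. Invariance follows from one commutator, and the excluded weights in order $k$ are eigenvalues of $k$ explicit matrices. Two short supplements recover the critical weights of Čap and Šilhan, and their theorem that dominant weights are never critical.

## 1. The theorem

### Setting

We use the conventions of [ČŠ]. Let $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ be a $|1|$-graded real simple Lie algebra with Killing form $B$, and put $n=\dim\mathfrak g_{-1}$. The centre of $\mathfrak g_0$ is spanned by the grading element $e$, which acts on $\mathfrak g_i$ by $i$. Let $P=G_0\ltimes\exp\mathfrak g_1\subset G$ be corresponding groups. Representations of $G_0$ are finite-dimensional and completely reducible, with $e$ acting diagonalizably.

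An *AHS-structure* on $M$ is a normal Cartan geometry $(\mathcal G\to M,\omega)$ of type $(G,P)$. Projective and conformal structures are examples. A construction is *natural* if it commutes with local isomorphisms of such structures.

A representation $V$ of $G_0$, extended trivially to $P$, defines a vector bundle. Its space of sections $\Gamma(V)$ consists of the $P$-equivariant functions $\mathcal G\to V$. The tangent bundle corresponds to $\mathfrak g_{-1}$. For $\delta\in\mathbb R$, let $V[\delta]$ be the space $V$ with the action of $g\in G_0$ multiplied by $|\det(\operatorname{Ad}g|_{\mathfrak g_{-1}})|^{\delta/n}$.

Fix irreducible $V,W$ and an order $k\ge1$, and put
$$\Sigma=S^k\mathfrak g_{-1}\otimes\operatorname{Hom}(V,W).$$
A *quantization* assigns to each $\tau\in\Gamma(\Sigma[\delta])$, linearly, a differential operator $\Gamma(V)\to\Gamma(W[\delta])$ of order at most $k$ with principal symbol $\tau$.

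For an irreducible $G_0$-module $Y$ of lowest weight $-\lambda$, put $\beta(Y)=(\lambda,\lambda+2\rho)$. Here $\rho$ is half the sum of the positive roots of $\mathfrak g_{\mathbb C}$, the roots in $\mathfrak g_1$ are positive, and the product comes from $B$. Weights refer to $Y_{\mathbb C}$. If this has several irreducible $\mathfrak g_0$-summands, they are twists of one another by $G_0$ and complex conjugation. So neither $\beta(Y)$ nor dominance of $\lambda$ depends on the summand used.

Let $R\subset\Sigma$ be irreducible. Let $\mathfrak g_1$ act on the first factor of $S^k\mathfrak g\otimes\operatorname{Hom}(V,W)$, and put $T_j=\mathfrak g_1^{\,j}\cdot R$. Consider the functions
$$\delta\longmapsto\beta(R[\delta])-\beta(Y[\delta]),\qquad Y\subset T_j\text{ irreducible},\quad1\le j\le k.\tag{$*$}$$
Let $n_R$ be the number of distinct such functions. Their zeros are the *critical weights* of $R$ in the sense of [ČŠ].

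**Theorem** (Čap–Šilhan [ČŠ, §§3.3–3.5]).

**(a)** *Each function $(*)$ has exactly one zero. So $R$ has at most $n_R$ critical weights.*

**(b)** *For every $\delta$ there is a natural bilinear differential operator*
$$\Gamma(R[\delta])\times\Gamma(V)\to\Gamma(W[\delta]),\qquad(\tau,\varphi)\mapsto A_\tau\varphi,$$
*such that $A_\tau$ has order at most $k$ and principal symbol $\gamma_R(\delta)\tau$. Here $\gamma_R$ is a product of distinct functions from $(*)$. Hence, if $\Sigma=\bigoplus R_i$ with $R_i$ irreducible, then $\tau\mapsto\sum_i\gamma_{R_i}(\delta)^{-1}A_{\tau_i}$ is a natural quantization for all $\delta$ other than the at most $\sum_in_{R_i}$ critical weights.*

**(c)** *Let $U\subset\operatorname{Hom}(V,W)$ be irreducible and let $-\lambda$ be the lowest weight of $U[\delta]$. If $\lambda$ is $\mathfrak g$-dominant, then $\delta$ is non-critical for every $k$ and every irreducible $R\subset S^k\mathfrak g_{-1}\otimes U$. This holds for all sufficiently large $\delta$.*

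In [ČŠ] all the differences $(*)$ enter $\gamma_R$. We may need only some of them (see Section 5). Multiplying $A$ by a constant restores their normalization.

### Previous proofs

On flat models, existence is due to Lecomte–Ovsienko [LO], Duval–Lecomte–Ovsienko [DLO] and Boniver–Mathonet [BM]. Michel [Mi] characterized the exceptional weights there. Curved projective structures were treated by Bordemann [Bo] and Hansoul [Ha]. Radoux [Ra] and Šilhan [Ši] gave explicit formulae for conformal densities. Kroeske [Kr] constructed related bilinear pairings on parabolic geometries.

I know two proofs that handle arbitrary symbols on curved geometries beyond the projective case.

- **Čap and Šilhan** [ČŠ] lift the symbol to a quotient of a twisted symmetric power of the adjoint tractor bundle. They need a filtration property of iterated fundamental derivatives, proved by induction using preferred connections. They also need the curved Casimir operator and the splitting theorem of [ČS], and a computation with weights to get finiteness. Part (c) uses Kostant's theorem and a lemma of Cartier.
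- **Mathonet and Radoux** [MR] treat conformal structures and note that their method extends to most AHS-structures. They compute how iterated derivatives fail to be invariant, and check that the result is an equivariant action of $\mathfrak g_1$ on a tensor algebra. They then build a Casimir-like operator and verify its commutation properties by direct calculation.

### What is new

Both proofs lift the symbol into a space of formal operators, which is only a $P$-module. We lift it into $S(\mathfrak g_1)\otimes R$. This has two advantages.

1. The space is *free* over $S(\mathfrak g_1)$. Its pairing with $\varphi$ is therefore compatible with $\mathfrak g_1$ by definition, and no transformation law for derivatives has to be computed.
2. The space is a $\mathfrak g$-*module*. The one commutation relation we need is therefore immediate.

Section 2 is a complete proof of existence outside a finite set of weights. It uses no tractor calculus, Casimir operator, highest weight theory or decomposition into irreducibles. It applies to all finite-dimensional $V,W$ and all Cartan connections, normal or not. Sections 3 and 4 locate the excluded weights, using only textbook facts about semisimple Lie algebras.

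Several ideas are borrowed. Differentiating along $\mathfrak g_{-1}$ and testing invariance along $\mathfrak g_1$ is the method of [ČSS1]. Building bilinear operators from such non-invariant pieces was proposed in [CDS]. Our equation $Ds=0$ is the normalization defining the first BGG splitting operator [ČSS2, CD], applied here to a generalized Verma module. By (6) below, it is a form of the Casimir eigenvector equation used in [DLO, MR, ČŠ]. Section 4 uses the adjointness idea of Kostant [Ko]. The novelty claimed is the proof, not the resulting operators.

## 2. Existence outside a finite set

For $A\in\mathfrak g$, let $\partial_A$ be differentiation along the vector field $\omega^{-1}(A)$ on $\mathcal G$. Equivariance of $\omega$ under the right action $r_g$ of $g\in P$ gives
$$(\partial_Af)\circ r_g=\partial_{\operatorname{Ad}(g)A}(f\circ r_g),\qquad[\partial_{A'},\partial_A]=\partial_{[A',A]}\quad(A'\in\mathfrak g_0\oplus\mathfrak g_1).\tag{1}$$
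The second identity is the derivative of the first. We never commute two derivatives along $\mathfrak g_{-1}$, so curvature never appears.

A $G_0$-equivariant function $f$ satisfies
$$\partial_Af+A\cdot f=0\qquad(A\in\mathfrak g_0).\tag{2}$$
Such a function $\mathcal G\to V$ lies in $\Gamma(V)$ exactly when $\partial_Zf=0$ for all $Z\in\mathfrak g_1$.

In this section $R\subset\Sigma$ is any subrepresentation, for instance $\Sigma$ itself.

### The module

Put
$$N=\bigoplus_{j\ge0}N_j,\qquad N_j=S^j\mathfrak g_1\otimes R[\delta].$$
The group $G_0$ acts on $N$, and $\mathfrak g_1$ acts by multiplication. By the Poincaré–Birkhoff–Witt theorem, $N$ is the $\mathfrak g$-module induced from $R[\delta]$, with $\mathfrak g_{-1}$ acting on $R[\delta]$ by zero. Explicitly, $X\in\mathfrak g_{-1}$ kills $N_0$, and $X(Zm)=Z(Xm)+[X,Z]m$ for $Z\in\mathfrak g_1$.

Let $X_a$ and $Z^a$ be $B$-dual bases of $\mathfrak g_{-1}$ and $\mathfrak g_1$, and define
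$$K=\sum_aZ^aX_a.$$
This operator preserves each $N_j$, commutes with $G_0$ and vanishes on $N_0$. Since $\mathfrak g_1$ is abelian,
$$ZK-KZ=\sum_aZ^a[Z,X_a]\qquad(Z\in\mathfrak g_1).\tag{3}$$
The vector space $N$ does not depend on $\delta$, but $K=K_\delta$ does.

**Lemma 1.** *On $N_j$ we have $K_\delta=K_0+\dfrac{j\delta}{2n}$.*

*Proof.* Twisting by $\delta$ adds to the action of $A\in\mathfrak g_0$ the scalar
$$\frac\delta n\operatorname{tr}(\operatorname{ad}A|_{\mathfrak g_{-1}})=-\frac{\delta}{2n}B(e,A).$$
For $A=[X_a,Z]$ this equals $\frac\delta{2n}B(X_a,Z)$. So in the identity $K(Zm)=Z(Km)+\sum_aZ^a[X_a,Z]m$, the last sum increases by $\frac\delta{2n}Zm$. Now use induction on $j$. ∎

### The pairing

Let $\varphi\in\Gamma(V)$. For $r=\xi_1\cdots\xi_k\otimes h\in\Sigma$, the naive formula is
$$\langle r,\varphi\rangle=\frac1{k!}\sum_{\sigma\in\mathfrak S_k}h\big(\partial_{\xi_{\sigma(1)}}\cdots\partial_{\xi_{\sigma(k)}}\varphi\big):\ \mathcal G\to W[\delta].\tag{4}$$
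At $u\in\mathcal G$, the vector $\omega^{-1}(\xi)$ projects to the tangent vector represented by $\xi$ in the frame $u$. So (4) has order at most $k$ in $\varphi$, with principal symbol $r$ in that frame.

Extend (4) to $N$ by taking Taylor coefficients along $\mathfrak g_1$:
$$\langle Z_1\cdots Z_j\otimes r,\varphi\rangle=\partial_{Z_1}\cdots\partial_{Z_j}\langle r,\varphi\rangle.$$
This is well defined because the $\partial_Z$ commute. For a function $s:\mathcal G\to N_j$, put $\langle s,\varphi\rangle(u)=\langle s(u),\varphi\rangle(u)$, and extend additively.

**Lemma 2.**

1. *For $Z\in\mathfrak g_1$ we have $\partial_Z\langle s,\varphi\rangle=\langle(\partial_Z+Z)s,\varphi\rangle$.*
2. *For $g\in G_0$ and $m\in N$ we have $\langle gm,\varphi\rangle(u)=g\cdot\big(\langle m,\varphi\rangle(ug)\big)$. Hence $\langle s,\varphi\rangle$ is $G_0$-equivariant if $s$ is.*
3. *For $m\in N_j$, the expression $\langle m,\varphi\rangle$ has order at most $k-j$ in $\varphi$. It vanishes if $j>k$.*

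*Proof.* The first claim is the Leibniz rule. The second follows from the first identity in (1) and the equivariance of $\varphi$.

For the third, take $\partial_Z\partial_{\xi_1}\cdots\partial_{\xi_l}\varphi$ with $\xi_i\in\mathfrak g_{-1}$, and move $\partial_Z$ to the right, where it kills $\varphi$. Each commutator replaces one $\partial_{\xi_i}$ by some $\partial_A$ with $A\in\mathfrak g_0$. Move $\partial_A$ to the right too, and remove it by (2). Every resulting term has $l-1$ derivatives, all along $\mathfrak g_{-1}$. For $l=0$ the expression is zero. Repeat this $j$ times. ∎

### The quantization

Call a graded subspace $I\subset N$ *negligible* if it contains $N_{>k}$, is stable under $G_0$, $\mathfrak g_1$ and $K$, and pairs to zero with every $\varphi$ on every geometry. By Lemma 2, $N_{>k}$ is negligible, and this is the only case needed in this section. The pairing, the actions of $G_0$ and $\mathfrak g_1$, the operator $K$ and identity (3) all descend to $\bar N=N/I$.

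**Proposition 3.** *Let $I$ be negligible, and suppose that $K$ is invertible on $\bar N_1,\dots,\bar N_k$. For $\tau\in\Gamma(R[\delta])$, define $s_j:\mathcal G\to\bar N_j$ and $Q_\tau$ by*
$$s_0=\tau,\qquad s_j=-K^{-1}\sum_aZ^a\,\partial_{X_a}s_{j-1},\qquad Q_\tau\varphi=\sum_{j=0}^k\langle s_j,\varphi\rangle.\tag{5}$$
*Then $\tau\mapsto Q_\tau$ is a natural quantization on $\Gamma(R[\delta])$.*

*Proof.* On functions $\mathcal G\to\bar N$, consider the operator
$$D=K+\sum_aZ^a\partial_{X_a}.$$
The second term raises the degree by one. The first preserves the degree, is zero in degree $0$, and is invertible in the other degrees. Hence $Dt=0$ has exactly one solution with a given component $t_0$. For $t_0=\tau$ this solution is $s=\sum_js_j$. It is $G_0$-equivariant by (1), because $\sum_aZ^a\otimes X_a$ is $G_0$-invariant.

For $Z\in\mathfrak g_1$, identities (1) and (3) give
$$[\partial_Z+Z,\;D]=\sum_aZ^a\big(\partial_{[Z,X_a]}+[Z,X_a]\big).$$
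The right side kills $s$, by (2). So $t=(\partial_Z+Z)s$ satisfies $Dt=0$. Also $t_0=\partial_Z\tau=0$. By uniqueness, $t=0$.

By Lemma 2, the function $Q_\tau\varphi=\langle s,\varphi\rangle$ is therefore $G_0$-equivariant and killed by every $\partial_Z$. Thus it lies in $\Gamma(W[\delta])$. The term $j=0$ has principal symbol $\tau$, and the other terms have lower order in $\varphi$. Finally, (5) involves only $\omega$ and fixed linear maps, so it is natural. ∎

Taking $R=\Sigma$ and $I=N_{>k}$, and using Lemma 1, we obtain the existence theorem.

**Corollary 4.** *Formula (5) is a natural quantization unless $\delta$ is an eigenvalue of one of the $k$ matrices $-\frac{2n}{j}K_0|_{N_j}$, $1\le j\le k$.*

## 3. The critical weights: parts (a) and (b)

Now let $R$ be irreducible. We compute the eigenvalues of $K$ and then choose a larger $I$.

Let $A_i,A^i$ be $B$-dual bases of $\mathfrak g_0$. The Casimir element of $\mathfrak g$ is
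$$c+2K,\qquad\text{where}\quad c=\sum_iA_iA^i+\sum_a[X_a,Z^a]\in\mathcal U(\mathfrak g_0).$$
It acts by $(\lambda,\lambda+2\rho)$ on any module generated by a lowest weight vector of weight $-\lambda$. Apply this to the module induced from an irreducible $Y$. Since $K$ vanishes in degree zero, $c$ acts on $Y$ by $\beta(Y)$. Applying it to $N$ gives
$$2K=\beta(R[\delta])-c\quad\text{on }N.\tag{6}$$
So $2K$ acts on each irreducible $Y[\delta]\subset N_j$ by $\beta(R[\delta])-\beta(Y[\delta])$. In particular $K$ is diagonalizable and preserves every $G_0$-invariant subspace.

Define a map, equivariant for $G_0$ and $\mathfrak g_1$, by
$$\pi:N\to S^k\mathfrak g\otimes\operatorname{Hom}(V,W[\delta]),\qquad\pi(Z_1\cdots Z_j\otimes r)=Z_1\cdots Z_j\cdot r.$$
It maps $N_j$ onto $T_j[\delta]$.

*Proof of (a).* Every irreducible $Y[\delta]\subset T_j[\delta]$ occurs in $N_j$. By (6) and Lemma 1, the corresponding function $(*)$ is affine with slope $j/n>0$. ∎

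*Proof of (b).* Let $I_j$ consist of all $m\in N_j$ such that $\langle m,\varphi\rangle=0$ for every $\varphi$ on every AHS-structure of the given type. The space $I=\bigoplus I_j$ does not depend on $\delta$. It is $\mathfrak g_1$-stable by the definition of the pairing. It contains $N_{>k}$ and is $G_0$-stable by Lemma 2, so it is $K$-stable by (6). Thus $I$ is negligible.

Formula (4) makes sense for all $r\in S^k\mathfrak g\otimes\operatorname{Hom}(V,W)$. By (1) and $\partial_Z\varphi=0$, it satisfies $\partial_Z\langle r,\varphi\rangle=\langle Z\cdot r,\varphi\rangle$. Hence $\langle m,\varphi\rangle=\langle\pi m,\varphi\rangle$, and $\ker\pi\subset I$.

So $\bar N_j$ is a quotient of $T_j[\delta]$. For $1\le j\le k$, the eigenvalues of $2K$ on $\bar N_j$ are therefore among the functions $(*)$ of slope $j/n$. Let $\gamma_j(\delta)$ be the product of the distinct eigenvalues, with empty product $1$, and put $\gamma_R=\gamma_1\cdots\gamma_k$. When $\gamma_R(\delta)\ne0$, Proposition 3 shows that $A=\gamma_R(\delta)Q$ has the required properties.

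It remains to define $A$ at a zero $\delta'$ of $\gamma_R$. By Lemma 1, the eigenspaces of $K$ on $\bar N_j$ do not depend on $\delta$. So $\gamma_j(\delta)K_\delta^{-1}$ is polynomial in $\delta$ there. The formula for $A$ obtained from (5) thus has coefficients polynomial in $\delta$, and we evaluate it at $\delta'$.

To check that the result is a section, let $\tau\in\Gamma(R[\delta'])$ and choose a positive density $\nu\in\Gamma(\mathbb R[1])$. Apply the formula at weight $\delta$ to $\nu^{\delta-\delta'}\tau$ and let $\delta\to\delta'$. Equivariance under $P$ and the formula for the principal symbol both pass to the limit. ∎

## 4. Dominant weights: part (c)

We complexify throughout. There is one simple root $\alpha_0$ with $\alpha_0(e)=1$, and the others vanish on $e$.

By the proof of Lemma 1, increasing $\delta$ by $t$ adds $\frac t{2n}B(e,\cdot)$ to $\lambda$. So the Dynkin coefficient of $\lambda$ at $\alpha_0$ is a strictly increasing affine function of $\delta$. Let $\delta_0$ be its zero. The other coefficients are non-negative integers independent of $\delta$. Thus $\lambda$ is dominant exactly when $\delta\ge\delta_0$, and it is dominant integral at $\delta_0$.

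The functions $(*)$ are increasing, so it suffices to show that they are positive at $\delta_0$. Fix $\delta=\delta_0$. By (6), we must show that $K$ has positive eigenvalues on $(N/\ker\pi)_j$ for $j\ge1$.

Let $\tilde U$ be the finite-dimensional irreducible $\mathfrak g$-module of lowest weight $-\lambda$. If $U_{\mathbb C}$ has several summands, take the corresponding direct sum. Then
$$\tilde U=U[\delta_0]\oplus\mathfrak g_1\tilde U,\qquad\mathfrak g_{-1}\cdot U[\delta_0]=0.$$
In the finite-dimensional $\mathfrak g$-module $H=S^k\mathfrak g\otimes\tilde U$, the subspace $R[\delta_0]$ is killed by $\mathfrak g_{-1}$. Its inclusion therefore extends to a $\mathfrak g$-map $\psi:N\to H$. Composing $\psi$ with the projection $\tilde U\to\tilde U/\mathfrak g_1\tilde U=U[\delta_0]$ gives $\pi$. So for $j\ge1$, the space $(N/\ker\pi)_j$ is a quotient of $\psi(N_j)\subset\mathfrak g_1H$, compatibly with $K$.

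Choose a compact real form of $\mathfrak g$ containing $ie$, with conjugation $\theta$, and a Hermitian product on $H$ invariant under this form. Then $\theta$ exchanges $\mathfrak g_{-1}$ and $\mathfrak g_1$, and the adjoint of $X$ on $H$ is $-\theta X$. The operator $K$ does not depend on the choice of dual bases, so take the $X_a$ orthonormal for $-B(\cdot,\theta\,\cdot)$. Then $Z^a=-\theta X_a$, and on $H$ we have
$$K=\sum_aX_a^*X_a\ge0,\qquad\ker K=\bigcap_a\ker X_a=(\mathfrak g_1H)^\perp.$$
Hence $K$ is positive definite on $\mathfrak g_1H$. This proves (c) and completes the proof of the Theorem. ∎

## 5. An example with fewer excluded weights

The space $I$ in Section 3 can be larger than $\ker\pi$. This gives the kind of improvement suggested in [ČŠ, §3.7(2)].

Take conformal structures with $n\ge3$, densities $V=W=\mathbb R[w]$, and trace-free symbols $R=S_0^k\mathfrak g_{-1}$. Put $b=B/2n$. A complex null vector $X$ satisfies $[[X,Z],X]=2b(X,Z)X$. So (1) and (2) give
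$$\partial_Z\partial_X^{\,l}\varphi=l(w-l+1)\,b(X,Z)\,\partial_X^{\,l-1}\varphi.$$
Powers of null vectors span the trace-free symmetric tensors. Hence $\bar N_j$ embeds in $S_0^{k-j}\mathfrak g_{-1}[\delta]$. We have
$$\beta(S_0^l\mathfrak g_{-1}[\delta])=\frac{(l+\delta)(l+\delta+n)+l(l+n-2)}{2n},$$
so by (6)
$$K=\frac j{2n}(\delta+n+2k-j-1)\quad\text{on }\bar N_j.$$

At most $k$ weights are therefore excluded. For $k=1,2,3$, the lists in [ČŠ, §3.6] have $2$, $6$ and $12$ entries. The general formula (5) thus recovers the sharper result known for this case [Ra, Ši]. For $k=1$ it reads
$$Q_\tau\varphi=\tau^a\nabla_a\varphi-\frac w{n+\delta}(\nabla_a\tau^a)\varphi,$$
which at $\delta=0$ is the Lie derivative.
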